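# iSchur 2-categories and singular Soergel bimodules of type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define graded 2-categories $\mathfrak S(r,l)$ by generators and relations over an arbitrary commutative ring. For $r=1$ and a field of characteristic not 2, we recover the cyclotomic nil-Brauer category of level $l$. We construct a 2-functor from $\mathfrak S(r,l)$ to extended singular Soergel bimodules of type $\mathrm D_l$, prove that it is always faithful, and determine its image. It is full exactly when 2 is not a zero divisor. Over a field of characteristic not 2, this gives a presentation of these bimodules for all pairs of parabolic subgroups of $S_l$, and a categorification of the iSchur algebra.

## 1. Introduction

Let $\Bbbk$ be a non-zero commutative ring, let $l\ge2$, and let $R=\Bbbk[x_1,\dots,x_l]$ with each $x_j$ in degree 2. The group $W$ of signed permutations acts on $R$. It is generated by the Weyl group of type $\mathrm D_l$ and the sign change $s_0:x_1\mapsto -x_1$, which induces the graph automorphism. Singular Soergel bimodules of type $\mathrm D_l$ [Wil], together with their twists by $s_0$, are called *extended* singular Soergel bimodules.

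Suppose for the moment that $\Bbbk$ is a field of characteristic not 2. The nil-Brauer category of Brundan, Wang and Webster [BWW1, BWW2] has a cyclotomic quotient $\mathbf{cNB}_l$, introduced by Bodish, Brundan and Elias [BBE]. Their main theorem provides a monoidal functor from $\mathbf{cNB}_l$ to extended singular Soergel bimodules over $R^{S_l}$. It identifies both Grothendieck rings with the integral form $\mathrm V(l)$ of the irreducible $U_q(\mathfrak{sl}_2)$-module of dimension $l+1$, and it matches indecomposable objects with the icanonical basis. They conjectured that the functor is fully faithful. This was recently proved by Brundan, Song and Wang [BSW, Th. 1.1].

We extend these results in two directions. We replace $S_l$ by arbitrary parabolic subgroups of $S_l$ on both sides, and we remove all hypotheses on $\Bbbk$.

Fix $r\geq1$. For a composition $\lambda$ of $l$ with $r$ non-negative parts, let $R^\lambda$ be the algebra of invariants of the Young subgroup $S_\lambda$. In Definition 2.1 we present a 2-category $\mathfrak S(r,l)$ whose non-zero objects are these compositions. It has generating 1-morphisms $B_i$ for $|i|<r$. The corresponding bimodules move a variable between adjacent blocks when $i\ne0$, and change the sign of a variable in the first block when $i=0$.

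After inverting the roots, a tensor product of these bimodules splits into summands labelled by cosets in $W$. We call a homomorphism *admissible* if it respects the labels (Definition 4.2). By the *iSchur algebra* we mean $\bigoplus_{\lambda,\mu}1_\lambda(\mathrm S\oplus s_0\mathrm S)1_\mu$. Here $\mathrm S\oplus s_0\mathrm S$ is the extended $q$-Schur algebra of [BBE, §4.3], and $1_\lambda$ is the idempotent attached to $S_\lambda$.

**Main Theorem.** *For every $r\ge1$ and every $\Bbbk$, there is a graded 2-functor $\Theta$ from $\mathfrak S(r,l)$ to graded bimodules, taking $\lambda$ to $R^\lambda$ and the $B_i$ to the bimodules just described. It has the following properties.*

1. *It is faithful, and its image consists of exactly the admissible homomorphisms. Each 2-morphism space with left object $\lambda$ is a free $R^\lambda$-module whose graded rank is finite and independent of $\Bbbk$.*
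2. *It is full if and only if 2 is not a zero divisor in $\Bbbk$. In particular, it is fully faithful over $\mathbb Z$.*
3. *Let $\Bbbk$ be a field of characteristic not 2. For all compositions $\lambda,\mu$, it induces an equivalence from $\operatorname{gKar}(\mathbb 1_\lambda\mathfrak S(r,l)\mathbb 1_\mu)$ to the category of extended singular Soergel $(R^\lambda,R^\mu)$-bimodules. Hence $K_0(\operatorname{gKar}\mathfrak S(r,l))$ is the iSchur algebra.*
4. *Over every field, including those of characteristic 2, we have $K_0(\operatorname{gKar}\mathfrak S(1,l))\cong \mathrm V(l)$ as algebras. Up to shift, the indecomposable objects give the icanonical basis.*

The theorem of [BSW] is the case $r=1$ of (3), and we do not use it. For $r\ge l$, (3) includes the ordinary Soergel bimodules of type $\mathrm D_l$. We do not treat parabolic subgroups containing both $s_1$ and $s_0s_1s_0$. In characteristic 2, we compute the Grothendieck ring only for $r=1$.

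The main new step is Theorem 3.2. By adjunction, it is enough to study morphisms from an identity 1-morphism to a word in the $B_i$, and such a word may be rotated cyclically. On the shortest words for which $\Theta$ fails to have the asserted property, its kernel and cokernel are modules over a quiver Hecke algebra of type $\mathrm A_{2r-1}$. After rotating to an extremal weight, only one irreducible module of each content can occur in them. That module contains the weakly increasing word, for which we can calculate directly.

Our relations are adapted from those of the 2-iquantum group of type $\mathrm{AIII}_{2r-1}$ in [BWW3]. We normalize signs differently and impose fewer braid relations, and we use no theorem about that 2-category. The type A models are the Schur 2-categories of [MSV, Web]. For type AIII with an even number of nodes, a 2-functor to bimodules of type B/C was constructed in [BSWW]. In affine type over $\mathbb C$, Gao, Rui and Song [GRS] compare 2-iquantum groups with singular Soergel bimodules in bounded degrees and for sufficiently large blocks.

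Several ingredients of the proof also have precedents. For $r=1$, our paths are the hypercube paths of [BSW]. Our calculation for increasing words has the same outline as their proof: a spanning set, generic fullness and a comparison of degrees. Induction and restriction arguments like that of Lemma 2.4 appear in [GRS]. Admissibility follows Abe's treatment of non-faithful realizations [Abe], and rotation to an extremal weight is used in type A in [QR].

*General conventions.* The upward grading shift is $q$, and $[n]=(q^n-q^{-n})/(q-q^{-1})$. The graded Karoubi envelope is $\operatorname{gKar}$, and horizontal composition is $\star$. Rational functions of $u$ are expanded in powers of $u^{-1}$, and $\langle F(u)\rangle$ is the coefficient of $u^{-1}$.

## 2. The iSchur 2-category

In this section we define $\mathfrak S(r,l)$, find spanning sets for its 2-morphism spaces, and compare the case $r=1$ with $\mathbf{cNB}_l$.

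### 2.1. Weights and polynomials

The *colors* are the integers $i$ with $|i|<r$. The *positions* are the elements of $P=\{\pm\frac12,\dots,\pm(r-\frac12)\}$. Put $i^\pm=i\pm\frac12$; the symbol $-i^\pm$ means $-(i^\pm)$.

A *weight* is a function $\lambda:P\to\mathbb Z$ with $\lambda_{-a}=\lambda_a$ and $\sum_{a>0}\lambda_a=l$. We identify non-negative weights with compositions $(\lambda_{1/2},\dots,\lambda_{r-1/2})$. Let $\omega_a$ be the indicator function of $\{\pm a\}$, and put $\alpha_i=\omega_{i^+}-\omega_{i^-}$. Thus $\alpha_{-i}=-\alpha_i$ and $\alpha_0=0$.

A composition $\lambda$ divides $x_1,\dots,x_l$ into consecutive blocks indexed by the positions $a>0$. Set
$$f_{\pm a}(u)=\prod_{x\text{ in block }a}(u\mp x).$$
The non-leading coefficients of the $f_a$ with $a>0$ freely generate $R^\lambda$. If $\lambda$ is not a composition, set $R^\lambda=0$. We also need
$$\sigma_{a,i}(u,y)=(u-y)^{\delta_{a,i^+}-\delta_{a,i^-}}(u+y)^{\delta_{-a,i^+}-\delta_{-a,i^-}},$$
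$$\gamma_i(x,y)=\begin{cases}f_{-i^+}(y)&i\ne0,\\[2pt] \dfrac{f_{-1/2}(x)-f_{-1/2}(y)}{x-y}&i=0,\end{cases}\qquad
Q_{ij}(x,y)=\begin{cases}0&i=j,\\ (i-j)(x-y)&|i-j|=1,\\ 1&|i-j|>1.\end{cases}$$
Let $g_i(u)=\gamma_i(u,-u)$. For $i\neq0$ this has leading coefficient $\pm1$, and we put $\beta_i(u)=f_{i^-}(u)/g_i(u)$. Put $\beta_0(u)=0$.

### 2.2. Generators and relations

We read words and number strings from left to right. The leftmost region of a diagram has weight $\lambda$, and elements of $R^\lambda$ in a formula are placed in that region. A subscript $k$ on a generator means that there are $k-1$ vertical strings to its left. Products denote vertical composition.

**Definition 2.1.** The graded $\Bbbk$-linear 2-category $\mathfrak S=\mathfrak S(r,l)$ has the weights as objects, and generating 1-morphisms $\mathbb 1_\lambda B_i=B_i\mathbb 1_{\lambda+\alpha_i}$. Its generating 2-morphisms are:

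- coupons, given by a graded unital algebra homomorphism $R^\lambda\to\operatorname{End}(\mathbb 1_\lambda)$;
- dots $y:B_i\to B_i$, of degree 2;
- crossings $\psi:B_iB_j\to B_jB_i$, of degree $-2$, $1$ or $0$ according as $|i-j|$ is $0$, $1$ or larger;
- cups $\eta:\mathbb 1_\lambda\to B_iB_{-i}$ and caps $\epsilon:B_iB_{-i}\to\mathbb 1_\lambda$, of degree $\lambda_{i^+}-\lambda_{i^-}+1-\delta_{i,0}$.

In particular, $\mathbb 1_\lambda=0$ unless $\lambda$ is a composition. The following relations are imposed whenever the two outer weights are compositions:
$$f_{i^-}(y)=0,\qquad B_i\star f_a(u)=\sigma_{a,i}(u,y)f_a(u)\qquad\text{on }B_i,\tag{2.1}$$
$$\epsilon_1\eta_2=1=\epsilon_2\eta_1,\qquad \epsilon\,(y_1+y_2)=0,\tag{2.2}$$
$$\epsilon_2\psi_1=\epsilon_1\psi_2\qquad\text{on }B_iB_jB_{-i},\tag{2.3}$$
$$\psi y_1-y_2\psi=y_1\psi-\psi y_2=\delta_{i,j}-\delta_{i,-j}\,\eta\epsilon\qquad\text{on }B_iB_j,\tag{2.4}$$
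$$\epsilon\, y_1^k\,\eta=\Big\langle \frac{u^kg_i(u)}{f_{i^-}(u)}\Big\rangle\quad(k\geq 0),\qquad \epsilon\psi=-\Big\langle\beta_i(u)\,\epsilon\,\frac1{u-y_1}\Big\rangle,\tag{2.5}$$
$$\psi^2=Q_{ij}(y_1,y_2)-\delta_{i,-j}\,\Omega\quad\text{on }B_iB_j,\qquad \Omega:=\Big\langle\beta_i(u)\frac1{u-y_1}\,\eta\epsilon\,\frac1{u-y_1}\Big\rangle,\tag{2.6}$$
$$\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=\delta_{i,k}(\delta_{i,j+1}-\delta_{j,i+1})\qquad\text{on }B_iB_jB_k.\tag{2.7}$$
In (2.5), the dots act on $B_iB_{-i}$. Relation (2.7) is imposed only when $i+j\ne0\ne j+k$ or $i=j=k=0$.

Relations (2.2) and (2.3) imply $(y_1+y_2)\eta=0$ and $\psi_1\eta_2=\psi_2\eta_1$. So isotopic diagrams are equal, except that a dot changes sign on passing a cup or cap. Since $\prod_a\sigma_{a,i}=1$, the coefficients of $\prod_af_a(u)$ slide across all strings. Thus $\mathfrak S$ is linear over $C=\Bbbk[x_1^2,\dots,x_l^2]^{S_l}$.

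### 2.3. Straightening

By (2.1), coupons can be moved to the leftmost region at the cost of dots. Modulo diagrams with fewer crossings, dots slide along strings up to sign, and a diagram containing an empty curl or bigon is zero.

**Lemma 2.2.** *Suppose that $(i,j,k)$ is not covered by (2.7). Then $\Phi=\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2$ is a linear combination of diagrams with at most two crossings. It is also a sum of morphisms factoring through words of length one.*

*Proof.* Rotating by one boundary point turns $\Phi$ for $(i,j,k)$ into $-\Phi$ for $(j,k,-i)$. If $j=-i$ and $k\ne i$, the latter triple is covered by (2.7). If $k=-j$ and $i\ne k$, the opposite rotation gives the covered triple $(j,i,j)$. In both cases, $\Phi$ is a multiple of a rotated identity, which has a cup, a cap and no crossings. In particular, $\Phi=0$ for $(-i,i,i)$.

The remaining triples are $(i,-i,i)$ with $i\ne0$. The relation for $(-i,i,i)$ and (2.6) give
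$$\Phi\psi_1=\psi_1\psi_2\psi_1^2-\psi_2^2\psi_1\psi_2=\Omega_2\psi_1\psi_2-\psi_1\psi_2\Omega_1.$$
Therefore
$$\Phi=\Phi(\psi_1^2+\Omega_1)=\Omega_2\psi_1\psi_2\psi_1-\psi_1\psi_2\Omega_1\psi_1+\Phi\Omega_1.$$
Each term factors through a word of length one. After dots and coupons are moved away, each diagram with three crossings contains one of
$$\epsilon_2\psi_1\psi_2=\epsilon_1\psi_2^2,\qquad \epsilon_1\psi_1,\qquad\psi_1\eta_1,\qquad\psi_1\psi_2\eta_1=\psi_1^2\eta_2.$$
So it reduces to diagrams with fewer crossings. ∎

A diagram is *reduced* if it has no closed strings, no self-intersections, and no two strings crossing twice. For each matching of the boundary points compatible with the colors, choose a reduced diagram and a point on each of its strings.

**Lemma 2.3.** *Each 2-morphism space is spanned over $R^\lambda$ by the chosen diagrams, with any number of dots at the chosen points.*

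*Proof.* This is the usual straightening argument; compare [KL2, §3.2] and [BWW1, §5]. It uses two standard facts about plane diagrams. First, isotopies and Reidemeister III moves turn any non-reduced diagram into one containing an empty curl, an empty bigon or an empty crossingless loop. Second, these moves connect any two reduced diagrams with the same matching.

By (2.7) and Lemma 2.2, the moves are valid modulo diagrams with fewer crossings. Curls, bigons and loops are removed by (2.5) and (2.6). Now induct on the number of crossings, and then on the number of closed strings. ∎

### 2.4. Powers of $B_0$

Fix a composition $\mu$, and write $m=\mu_{1/2}$ and $B=\mathbb 1_\mu B_0$. Set
$$\kappa_h=q^{m+1-2h}[h][m+1-h]\quad(1\le h\le m),$$
and $\kappa_h=0$ otherwise. Consider walks in $\mathbb N$ from $0$ to $h$ with $n$ steps $\pm1$. Give the step $k-1\to k$ the factor $\kappa_k$, and give downward steps the factor 1. Let $K_{n,h}$ be the sum over all these walks of the product of the factors, so that
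$$K_{n+1,h}=K_{n,h+1}+\kappa_hK_{n,h-1}.$$
We say that a module is *spanned in degrees $G$* if it has a homogeneous spanning family $(v)$ with $\sum_vq^{\deg v}=G$.

Let $N_{n,h}=\operatorname{Hom}(B^n,B^h)$. Let $L_{n,h}$ be the span of the morphisms in it that factor through some $B^k$ with $k<h$.

**Lemma 2.4.** *The algebra $E_h=N_{h,h}/L_{h,h}$ is a quotient of the nil-Hecke algebra on $h$ strings over $R^\mu$, and it is zero for $h>m$. The $R^\mu$-module $N_{n,h}/L_{n,h}$ is spanned in degrees $K_{n,h}$. In particular, $\operatorname{Hom}(\mathbb 1_\mu,B^n)$ is spanned in degrees $K_{n,0}$.*

*Proof.* By Lemma 2.3, $E_h$ is generated over $R^\mu$ by dots and crossings, and these satisfy the nil-Hecke relations. Let $s_k$ exchange $y_k$ and $y_{k+1}$, and let $\partial_k=(1-s_k)/(y_k-y_{k+1})$.

Suppose that a polynomial $F$ vanishes in $E_h$. Then so does $s_k(F)$, its conjugate by $1-(y_k-y_{k+1})\psi_k$. Hence so does $\partial_k(F)=\psi_kF-s_k(F)\psi_k$. Thus $\partial_{k-1}\cdots\partial_1f_{-1/2}(y_1)$ vanishes for $k\le h$. For $k\le m+1$, this polynomial is monic of degree $m+1-k$ in $y_k$. It follows that $E_h=0$ for $h>m$, and that otherwise
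$$N_{h,h}=L_{h,h}+\sum_{j=1}^h\sum_{a=0}^{m-h}\psi_j\cdots\psi_{h-1}y_h^a\,(N_{h-1,h-1}\star B)\qquad(h\geq1).$$
The degrees of the displayed elements $\psi_j\cdots\psi_{h-1}y_h^a$ have generating function $\kappa_h$.

We prove the spanning statement by induction on $n$. The case $n=0$ follows from Lemma 2.3. Let $U\subseteq N_{n+1,h}$ be the span of $N_{h,h}(N_{n,h-1}\star B)$, with $U=0$ if $h=0$. Since $L_{n,h-1}\star B\subseteq L_{n+1,h}$, the image of $U$ modulo $L_{n+1,h}$ is spanned in degrees $\kappa_hK_{n,h-1}$.

Bending the last string gives an $R^\mu$-linear isomorphism $N_{n,h+1}\to N_{n+1,h}$ of degree zero, namely $\phi\mapsto\epsilon_{h+1}(\phi\star B)$. Suppose that $\phi$ factors through $B^k$ with $k\le h$. If $k=h$, then $\phi=0$ by parity. If $k=h-1$, its image lies in $U$. If $k<h-1$, its image lies in $L_{n+1,h}$. So $N_{n+1,h}/(U+L_{n+1,h})$ is spanned in degrees $K_{n,h+1}$, completing the induction.

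The last assertion follows by bending all strings. ∎

### 2.5. The special case $r=1$

**Lemma 2.5.** *If $\Bbbk$ is a field of characteristic not 2, then $\mathfrak S(1,l)\cong\mathbf{cNB}_l$.*

*Proof.* We use the notation of [BBE, §2], and identify $f_{-1/2}(u)$ with $u^le(u)$. This is possible because $e_k=0$ in $\mathbf{cNB}_l$ for $k>l$ [BBE, Th. 2.10].

Relations (2.2)–(2.7), with $k=0$ in (2.5), are the nil-Brauer relations for $t\equiv l\pmod 2$. For $k\ge1$, the first relation in (2.5) reads $q_k=-2(-1)^l\epsilon\,y_2^k\,\eta$, which is the formula for $\zeta(q_k)$ in [BBE, §2.2]. Relations (2.1) hold by [BBE, Lem. 2.8, Cor. 2.9]. This gives a functor $\mathfrak S(1,l)\to\mathbf{cNB}_l$.

Conversely, $\mathfrak S(1,l)$ is $C$-linear, so it receives a $\Lambda^{[2]}$-linear functor from $\mathbf{NB}_t$. The algebra $\Lambda$ is generated by $\Lambda^{[2]}$ and the $q_k$, so this functor takes $\zeta(e_k)$ to $e_k(x_1,\dots,x_l)$. By (2.1) it kills the cyclotomic ideal. The two functors are mutually inverse. ∎

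## 3. Reduction to sorted words

In this section $\Bbbk$ is a field. We prove a criterion for the vanishing of functors on the endomorphism categories of $\mathfrak S$.

### 3.1. Reminders about quiver Hecke algebras

The *content* $\nu$ of a word $\mathbf i=(i_1,\dots,i_n)$ records the multiplicity $\nu_i$ of each color. Let $H_\nu$ be the quiver Hecke algebra of type $\mathrm A_{2r-1}$ and content $\nu$. It is generated by idempotents $1_{\mathbf i}$, dots and crossings. Its local relations are (2.4) and (2.6) without the terms containing cups, together with (2.7) for all triples.

The *words of a module* $M$ are those $\mathbf i$ with $1_{\mathbf i}M\ne0$. A *segment* is a word $[a,b]=(a,a+1,\dots,b)$. We use two results, valid over any field.

- An irreducible graded $H_\nu$-module is determined up to shift by its lexicographically largest word. That word is a concatenation of segments whose first letters weakly decrease [KR, Th. 7.2 and §8].
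- Given segments of total content $\nu$, there is a finite-dimensional graded $H_\nu$-module whose words are exactly their shuffles. It is induced from one-dimensional modules [KL1, §2.6].

### 3.2. The sorting theorem

A word is *closed* if $\sum_k\alpha_{i_k}=0$, or equivalently if $\nu_i=\nu_{-i}$ for all $i$. It is *sorted* if it is weakly increasing. Order symmetric functions $P\to\mathbb Z$ lexicographically, comparing values first at $r-\frac12$, then at $r-\frac32$, and so on. This order is compatible with addition. Call a closed word *low* if $\alpha_{i_1}+\dots+\alpha_{i_k}\le0$ for every $k$.

**Lemma 3.1.** *If all words of a non-zero graded $H_\nu$-module are low, then one of them is sorted.*

*Proof.* Consider a low word which is a concatenation of segments with weakly decreasing first letters. We claim that $\nu$ determines it.

Let $b$ be its largest letter, and suppose that $b>0$. Evaluating partial sums at $b^+$ shows that every prefix contains at least as many letters $-b$ as letters $b$. Since $-b$ is the smallest letter, it occurs precisely at the beginnings of the last $\nu_b$ segments. The earlier segments therefore contain no $b$. So the last $\nu_b$ segments all equal $[-b,b]$. Removing them leaves a word of the same kind. By induction, the word is
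$$[0,0]^{\nu_0-\nu_1}[-1,1]^{\nu_1-\nu_2}\cdots[1-r,r-1]^{\nu_{r-1}}.\tag{3.1}$$

Let $L$ be an irreducible graded subquotient of the given module. By the claim, its largest word is (3.1). Moreover, up to shift, $L$ is the only irreducible graded $H_\nu$-module all of whose words are low.

Each segment $[-b,b]$ is low, since its partial sums are $\omega_a-\omega_{b^+}$ with $|a|\le b^+$. A shuffle of low words is low. So all composition factors of the module induced from the segments of (3.1) are shifts of $L$. The sorted word is a shuffle of these segments, so it is a word of $L$. ∎

Write $B_{\mathbf i}=B_{i_1}\cdots B_{i_n}$. For a closed word, the *rotation* of $(\lambda,\mathbf i)$ is $(\lambda+\alpha_{i_1},(i_2,\dots,i_n,i_1))$.

**Theorem 3.2.** *For each weight $\lambda$, let $B_{\mathbf i}\mapsto N(\lambda,\mathbf i)$ be a graded linear functor from $\mathbb 1_\lambda\mathfrak S\mathbb 1_\lambda$ to graded vector spaces. Suppose that the vanishing of $N(\lambda,\mathbf i)$ is invariant under rotation, and that $N(\lambda,\mathbf i)=0$ whenever $\mathbf i$ is sorted. Then $N=0$.*

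*Proof.* Suppose not. Choose $(\lambda,\mathbf i)$ with $N(\lambda,\mathbf i)\neq0$, first with $\mathbf i$ of minimal length, and then with $\lambda$ maximal. This is possible because $\lambda$ must be one of the finitely many compositions. Let $\nu$ be the content of $\mathbf i$, and let $M=\bigoplus_{\mathbf j}N(\lambda,\mathbf j)$, summed over the words of content $\nu$.

Morphisms factoring through shorter words act as zero on $M$. So Definition 2.1 and Lemma 2.2 make $M$ a graded $H_\nu$-module. If $\mathbf j$ is a word of $M$, then rotation and the maximality of $\lambda$ give $\lambda+\alpha_{j_1}+\dots+\alpha_{j_k}\le\lambda$ for all $k$. Thus all words of $M$ are low. By Lemma 3.1 one of them is sorted, a contradiction. ∎

## 4. Singular Soergel bimodules and paths

We now describe the target bimodules as algebras of functions on finite sets. The ring $\Bbbk$ is arbitrary until §4.3.

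### 4.1. The generating bimodules

For a composition $\lambda$, let
$$M_i=q^{1-\lambda_{i^-}}R^\lambda[y]/(f_{i^-}(y)).$$
Over this ring, $\sigma_{a,i}(u,y)f_a(u)$ is a monic polynomial. We let the polynomial $f_a(u)$ of $R^{\lambda+\alpha_i}$ act by it on the right. This makes $M_i$ an $(R^\lambda,R^{\lambda+\alpha_i})$-bimodule. It is zero if $\lambda_{i^-}=0$.

If $\lambda_{i^-}>0$, then $M_i$ is the ring of invariants obtained by splitting one variable $x$ from block $|i^-|$. For $i>0$, take the last variable and $y=x$. For $i\le0$, take the first variable and $y=-x$. Both actions are the natural ones, except that for $i=0$ the right action is twisted by $s_0$. Hence $M_i$ is an extended singular Bott–Samelson bimodule in the sense of [BBE, §4.5]. For $r=1$, applying $s_0$ identifies $M_0$ with their bimodule $B$.

For a word $\mathbf i$, let $M_{\mathbf i}$ be the corresponding tensor product, with left weight $\lambda$. It is a quotient of $R^\lambda[y_1,\dots,y_n]$, and it is free over $R^\lambda$.

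### 4.2. Paths and admissible homomorphisms

Treat $\pm x_1,\dots,\pm x_l$ as $2l$ distinct symbols, even in characteristic 2. Call each pair $\{\pm x_j\}$ a *particle*. A *configuration* is a function $c$ from the symbols to $P$ with $c(-z)=-c(z)$. Its weight is given by $\lambda_a=|c^{-1}(a)|$. The configurations of weight $\lambda$ form one $W$-orbit, isomorphic to $W/S_\lambda$. Each defines an embedding
$$\operatorname{ev}_c:R^\lambda\to R,\qquad f_a(u)\mapsto\prod_{c(z)=a}(u-z),$$
over which $R$ is free.

The *move* $e=(i,z)$ is available at $c$ if $c(z)=i^-$. It sends $z$ to $i^+$ and $-z$ to $-i^+$. Its inverse is $\bar e=(-i,-z)$. Distinct available moves of one color belong to different particles. For two successive moves $(i,z),(j,w)$, exactly one of the following holds:
$$\text{the particles differ};\qquad (j,w)=(i+1,z);\qquad (j,w)=(-i,-z).\tag{4.1}$$
In the first case, the moves can be exchanged without changing the final configuration.

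Fix $c$ of weight $\lambda$. Let $\mathcal P(\mathbf i)$ be the set of *paths*, that is, sequences of moves $p=((i_1,z_1),\dots,(i_n,z_n))$ starting at $c$. A path is *closed* if it ends at $c$. For $F\in M_{\mathbf i}$, define $F(p)\in R$ by applying $\operatorname{ev}_c$ and setting $y_k=z_k$. The formula for $\sigma_{a,i}$ shows that this is well defined. It also shows that the right action on this value is through $\operatorname{ev}_{c'}$, where $c'$ is the end of $p$.

Let $\widetilde R$ be the localization of $R$ at the non-zero-divisors $x_j\pm x_k$ with $j\ne k$.

**Lemma 4.1.** *Evaluation is an isomorphism $\widetilde R\otimes_{R^\lambda}M_{\mathbf i}\to\widetilde R^{\mathcal P(\mathbf i)}$. It is injective on $R\otimes_{R^\lambda}M_{\mathbf i}$ and on $M_{\mathbf i}$.*

*Proof.* The differences of the roots of $\operatorname{ev}_c(f_{i_1^-})$ are units in $\widetilde R$. Apply the Chinese remainder theorem and induct on the length. Injectivity follows from freeness. ∎

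So a left $R^\lambda$-linear map $M_{\mathbf i}\to M_{\mathbf j}$ is determined by a matrix over $\widetilde R$ indexed by pairs of paths.

**Definition 4.2.** Let $\mathbf i$ and $\mathbf j$ have the same left and right weights. A left $R^\lambda$-linear map $M_{\mathbf i}\to M_{\mathbf j}$ is *admissible* if its entries between paths with different ends vanish.

By $W$-symmetry, this does not depend on $c$. Admissible maps are bimodule homomorphisms, and they are closed under composition. Tensoring one with identity maps applies its matrix to the relevant part of a path. So they are also closed under tensor product.

For a closed word, evaluation at 1 identifies the admissible maps $R^\lambda\to M_{\mathbf i}$ with
$$\Gamma(\lambda,\mathbf i)=\{F\in M_{\mathbf i}\mid F(p)=0\text{ for every path $p$ that is not closed}\}.$$

**Lemma 4.3.** *If 2 is not a zero divisor in $\Bbbk$, then every bimodule homomorphism $M_{\mathbf i}\to M_{\mathbf j}$ is admissible.*

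*Proof.* Let $\xi$ be an entry between paths with ends $c'\ne c''$. Choose $z$ with $a=c'(z)\ne c''(z)$. Right linearity gives $\xi\cdot(\operatorname{ev}_{c'}-\operatorname{ev}_{c''})(f_a(u))=0$. Setting $u=z$ gives $\xi\prod_{c''(w)=a}(z-w)=0$. Each factor is a unit or equals $2z$, so $\xi=0$. ∎

### 4.3. A bound for graded dimensions

Let $\Bbbk$ be a field. After each initial part of a path, choose a total order on the available moves of the next color. This orders $\mathcal P(\mathbf i)$ lexicographically. The number $d_k$ of moves available at step $k$ depends only on $\lambda$ and $\mathbf i$. Let $n_k(p)$ be the number of them preceding the move made by $p$, and put
$$G=\sum_{p\text{ closed}}q^{\sum_k(2n_k(p)+1-d_k)}.\tag{4.2}$$

**Lemma 4.4.** *Coefficientwise, $\dim_q\big(R\otimes_{R^\lambda}\Gamma(\lambda,\mathbf i)\big)\le G\dim_qR$.*

*Proof.* Let $T=R\otimes_{R^\lambda}M_{\mathbf i}$. We claim that if $F\in T$ vanishes on all paths preceding $p$, then $F(p)$ is divisible by $\prod_k\prod_{z}(z_k-z)$. The inner product is over the $n_k(p)$ moves $(i_k,z)$ preceding $(i_k,z_k)$.

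Let $\pi=\prod_z(y_1-z)$, taken over the first moves preceding that of $p$. The module $T/\pi T$ is free over $R[y_1]/(\pi)$. As in Lemma 4.1, it embeds into the functions on paths beginning with one of those moves. Hence $F=\pi F'$. Now $T/(y_1-z_1)T$ is the analogue of $T$ for the remaining word and the next configuration. Since $\pi(z_1)\neq0$, the image of $F'$ in it vanishes on the paths preceding the remainder of $p$. The claim follows by induction.

Filter $R\otimes\Gamma(\lambda,\mathbf i)$ by vanishing on initial intervals of $\mathcal P(\mathbf i)$. The subquotient at $p$ is zero unless $p$ is closed. For closed $p$, it embeds into the principal ideal given by the claim. Finally, $1\in M_{\mathbf i}$ has degree $\sum_k(1-d_k)$. ∎

## 5. Main results

We construct $\Theta$, compute it on sorted words, and deduce the Main Theorem.

### 5.1. Construction of the 2-functor $\Theta$

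For colors $i,j$, define an $R^\lambda$-linear operator on $R^\lambda[y_1,y_2]$ by
$$\psi^0F=\begin{cases}\partial_1F&i=j,\\ (y_2-y_1)F(y_2,y_1)&i=j+1,\\ F(y_2,y_1)&\text{otherwise.}\end{cases}$$
These operators give the usual polynomial representation of the quiver Hecke algebra [KL1, §2.3].

When $j=-i$, call $F$ *short* if $\deg_u F(u,-u)<\lambda_{i^-}$. Every element of $M_{(i,-i)}$ has a short representative, obtained by subtracting a multiple of $f_{i^-}(y_1)$.

**Theorem 5.1.** *There is a graded 2-functor $\Theta$ with $\lambda\mapsto R^\lambda$ and $B_i\mapsto M_i$, under which coupons and dots act by multiplication, and*
$$\eta(1)=\gamma_i(y_1,y_2),\qquad \epsilon(F)=\Big\langle\frac{F(u,-u)}{f_{i^-}(u)}\Big\rangle,\qquad\psi(F)=\psi^0F.$$
*In the last formula, $F$ must be short if $j=-i$. Every homomorphism in the image of $\Theta$ is admissible.*

*Proof.* By base change, we may assume that $\Bbbk=\mathbb Z$. Write $f=f_{i^-}$. For a move $e=(i,z)$ available at a given configuration, let $\Delta(e)=\prod(z-z')$, taken over the other available moves $(i,z')$.

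The function $\eta(1)$ has value $\Delta(\bar e)$ on the path $(e,\bar e)$, and it vanishes on all other paths. Partial fractions give $\epsilon(F)=\sum_eF(e,\bar e)/\Delta(e)$. So cups and caps are well defined and admissible.

For crossings, apply (4.1) to a path $p$ in the target.

- If the particles differ, then $(\psi^0F)(p)$ is a combination of values of $F$ on paths consisting of the same two moves. The entry from $((i,z),(j,w))$ to $((j,w),(i,z))$ is
$$(z-w)^{\delta_{i,j+1}-\delta_{i,j}}.\tag{5.1}$$
- If $p=((j,w),(j+1,w))$, the factor $y_2-y_1$ makes the value zero.
- If $p=(e,\bar e)$, the value depends only on $F(u,-u)$, because $\psi^0$ commutes with $y_1+y_2$. As $F$ is short, Lagrange interpolation recovers this polynomial from the values of $F$ on closed paths.

Thus $\psi$ is well defined and admissible. The degrees follow from the grading shifts. For crossings, note that the degree of $1\in M_{(i,j)}$ exceeds that of $1\in M_{(j,i)}$ by $\delta_{i,j+1}-\delta_{j,i+1}$.

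We turn to the relations. Relations (2.1) and the first relation in (2.5) hold by definition. Relations (2.2) follow from the values of $\eta$ and $\epsilon$ just computed. For $j\ne-i$, relations (2.4) and (2.6) are identities for $\psi^0$.

*Relation (2.4) for $j=-i$.* If $F$ is short, then so are $y_1F-\epsilon(F)f(y_1)$ and $y_2F+\epsilon(F)f(y_1)$. Apply $\psi^0$ and use $\psi^0f(y_1)=\gamma_{-i}(y_1,y_2)$.

*The curl relation, and (2.6) for $j=-i$.* Let $F$ be short and put $\rho(u)=F(u,-u)$. Then
$$\epsilon\Big(\frac{F}{u-y_1}\Big)=\frac{\rho(u)}{f(u)}.$$
If $i=0$, then $(\partial_1F)(u,-u)=(\rho(u)-\rho(-u))/2u$ has degree at most $\deg f-2$. Hence $\epsilon\psi F=0$ and $\psi^2F=\partial_1^2F=0$.

If $i\ne0$, then
$$\epsilon\psi F=\big\langle\rho(-u)/f_{-i^+}(u)\big\rangle=-\big\langle\rho(u)/g_i(u)\big\rangle,$$
which is the curl relation. Let $\tau(y)=\big\langle\rho(u)/(g_i(u)(u-y))\big\rangle$, the polynomial quotient of $\rho$ by $g_i$. A short representative of $\psi F$ is $F(y_2,y_1)-f_{-i^+}(y_1)\tau(-y_1)$. Therefore $\psi^2F=F-\tau(y_1)\eta(1)=F-\Omega F$.

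*Relation (2.3).* By (2.2) and (2.4), each side $T$ satisfies
$$T(y_1+y_3)=yT-Ty_2=\delta_{i,j}\epsilon_2-\delta_{i,-j}\epsilon_1.$$
So their difference can have non-zero entries only from $((i,z),(j,w),(-i,-z))$ to $(j,w)$. The middle move cannot displace $z$, so the two particles differ. Performing $(j,w)$ multiplies $\Delta(i,z)$ by $\sigma_{i^-,j}(z,w)$. By (5.1), equality of the two entries is therefore the identity
$$\frac{(z-w)^{\delta_{i,j+1}-\delta_{i,j}}}{\sigma_{i^-,j}(z,w)}=(w+z)^{\delta_{j,1-i}-\delta_{j,-i}},$$
which holds by the definition of $\sigma$.

*Relation (2.7).* Let $\Phi$ be the difference of its two sides. If no two of the three colors sum to zero, then $\Phi=0$ is an identity for $\psi^0$.

Suppose next that $k=-i$ and $j\ne\pm i$. Then $\Phi y_s=y_{4-s}\Phi$ for $s=1,2,3$. Indeed, on sliding a dot using (2.4), the terms with cups cancel because $\psi_1\eta_2\epsilon_2\psi_1=\psi_2\eta_1\epsilon_1\psi_2$. The remaining terms cancel by (2.6).

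So a non-zero entry of $\Phi$ joins paths $(e_1,e_2,e_3)$ and $(e_3,e_2,e_1)$. Two successive moves of one particle would then occur in both orders, and so would be mutually inverse by (4.1). The colors force these to be $e_1$ and $e_3$. But a move and its inverse are never both available. Hence the three particles differ. On such paths $\psi$ is computed by $\psi^0$, so the entry is zero.

Finally, let $i=j=k=0$. Again $\Phi y_s=y_{4-s}\Phi$. This is [BBE, Lem. 2.4], applied over $\mathbb Q$, and it uses only relations that we have already checked. Since $\Phi(1)=0$, we get $\Phi=0$. ∎

In the situation of Lemma 2.5, $\Theta$ is the functor of [BBE, Th. 5.1]. The images of the dot and cup agree. The cap is then determined by (2.2), and the crossing by (2.4) and $\psi(1)=0$.

### 5.2. Sorted words

For a closed word, put $D(\lambda,\mathbf i)=\operatorname{Hom}_{\mathfrak S}(\mathbb 1_\lambda,B_{\mathbf i})$, and define
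$$\theta:D(\lambda,\mathbf i)\to\Gamma(\lambda,\mathbf i),\qquad\phi\mapsto\Theta(\phi)(1).$$
In this subsection $\Bbbk$ is a field.

**Lemma 5.2.** *The rank of the $R^\lambda$-module $\operatorname{im}\theta$ is the number of closed paths.*

*Proof.* Let $\mathbb K$ be the fraction field of $R$. Since $\operatorname{im}\theta$ is stable under dots, its $\mathbb K$-span is an ideal of $\mathbb K^{\mathcal P(\mathbf i)}$. It is therefore spanned by the indicator functions of some closed paths, which we call *reached*.

The empty path is reached. Applying a cup shows that inserting $(e,\bar e)$ into a reached path gives a reached path. By (5.1), so does exchanging adjacent moves of different particles. In a non-empty closed path, some particle makes a non-empty closed walk on a line, so two of its successive moves are mutually inverse. These can be made adjacent and deleted. By induction, every closed path is reached. ∎

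**Lemma 5.3.** *If $\mathbf i$ is closed and sorted, then $\theta$ is an isomorphism and $D(\lambda,\mathbf i)$ is free over $R^\lambda$.*

*Proof.* We may assume that all intermediate weights are compositions, since otherwise both sides vanish. Write $\mathbf i=\mathbf j\,0^n\,\mathbf j'$, where $\mathbf j$ and $\mathbf j'$ consist of the negative and the positive letters. Let $\mu$ be the weight after $\mathbf j$, and use the notation of §2.4. Let $t_k$ be the number of indices $k'\ge k$ with $i_{k'}=i_k$. We show that both sides are controlled by
$$G=K_{n,0}\prod_{i_k<0}[d_k]\prod_{i_k>0}q^{d_k-t_k}[t_k].\tag{5.2}$$

*Diagrams.* In Lemma 2.3, choose the following reduced diagrams. Join $\mathbf j$ to $\mathbf j'$ by nested cups, put a diagram of color 0 inside them, and permute strings of equal color in $\mathbf j'$. Put the dots on strings of non-zero color at their left ends.

By Lemma 2.4, the inner diagrams are spanned over $R^\mu$ in degrees $K_{n,0}$. Using (2.1), move the coupons to the left. Then reduce the exponent of $y_k$ below $d_k$ for each letter of $\mathbf j$, working from right to left. The resulting spanning family has the following contributions to its degrees:

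- the dots give $\prod_{i_k<0}q^{d_k-1}[d_k]$;
- the permutations give $\prod_{i_k>0}q^{1-t_k}[t_k]$;
- the nested cup joining $k<k'$ has degree $d_{k'}-d_k$.

So $D(\lambda,\mathbf i)$ is spanned in degrees (5.2).

*Paths.* A path is closed exactly when two conditions hold. Its part of color 0 must be closed, and for each $i>0$ the letters $i$ and $-i$ must move the same set of particles. The moves along $\mathbf j$ are arbitrary. Once the moves of smaller absolute color have been undone, those of color $-i$ can be undone in any order.

Choose the orders in §4.3 as follows. At a letter $i>0$, put last the particles that were moved by $-i$. At a letter 0, put last the particles that have so far been moved an odd number of times by color 0.

In (4.2), a choice among the first $s$ of $d$ moves contributes $q^{s-d}[s]$, and a choice among the last $s$ contributes $q^{d-s}[s]$. So the negative and positive letters give the two products in (5.2). Along $0^n$, the number of particles moved an odd number of times describes a walk from 0 to 0. A step $h-1\to h$ contributes $q^{1-h}[m+1-h]$, and a step $h\to h-1$ contributes $q^{m-h}[h]$. These steps occur equally often, and the product of their contributions is $\kappa_h$. Hence (4.2) equals (5.2).

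*Comparison.* The spanning family has $G(1)$ elements, which is the number of closed paths. By Lemma 5.2, its image under $\theta$ is linearly independent. So $\theta$ is injective, and $D(\lambda,\mathbf i)$ is free of graded rank $G$. By Lemma 4.4, $R\otimes\theta$ is surjective. Since $R$ is free over $R^\lambda$, $\theta$ is surjective too. ∎

### 5.3. Faithfulness and fullness

**Theorem 5.4.** *For every $\Bbbk$ and every closed word, $\theta$ is an isomorphism. The $R^\lambda$-module $D(\lambda,\mathbf i)$ is free, of finite graded rank independent of $\Bbbk$.*

*Proof.* First let $\Bbbk$ be a field. A cup and a cap give a $C$-linear isomorphism from $D(\lambda,\mathbf i)$ to its rotation. Their images under $\Theta$ are admissible, so they give a compatible isomorphism for $\Gamma$. By Lemma 5.3, Theorem 3.2 applies to $N=\ker\theta\oplus\operatorname{coker}\theta$. Hence $\theta$ is an isomorphism.

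The algebra $R^\lambda$ is finite and free over the polynomial algebra $C$. So Theorem 3.2 also applies to $N=\operatorname{Tor}_1^C(\Bbbk,D)$, and $D(\lambda,\mathbf i)$ is free over $C$. If non-zero, it is thus a finitely generated graded $R^\lambda$-module of depth $l$. By the Auslander–Buchsbaum formula, it is free over $R^\lambda$.

Now work over $\mathbb Z$, and consider the complex
$$0\to D(\lambda,\mathbf i)\to M_{\mathbf i}\to\bigoplus_{p\text{ not closed}}R.\tag{5.3}$$
Its formation commutes with base change. In each degree its terms are finitely generated abelian groups, by Lemma 2.3, and the last two are free. We have shown that it is exact modulo every prime.

A map from a finitely generated abelian group to a free one of finite rank is split injective if it is injective modulo every prime. Apply this first to $D\to M_{\mathbf i}$, and then to the map induced on $M_{\mathbf i}/D$. It follows that (5.3) is split exact, so it is exact over every $\Bbbk$. This proves the first assertion, and shows that $D$ is a free abelian group.

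Let $R^\lambda_+$ be the ideal of elements of positive degree. Over every field, $D/R^\lambda_+D$ has graded dimension $\dim_qD/\dim_qR^\lambda$, which does not depend on the field. So over $\mathbb Z$ this quotient is a free abelian group of finite rank. A lift of a homogeneous basis spans $D$ over $R^\lambda$. Comparing ranks in each degree shows that it is a basis. ∎

*Proof of (1) and (2) of the Main Theorem.* Bending strings on the right identifies any 2-morphism space with some $D(\lambda,\mathbf i)$, up to shift. It identifies the corresponding admissible maps with $\Gamma(\lambda,\mathbf i)$. So (1) follows from Theorem 5.4. If 2 is not a zero divisor, fullness then follows from Lemma 4.3.

Conversely, suppose that $2\xi=0$ with $0\ne\xi\in\Bbbk$, and take $\lambda=(l,0,\dots,0)$. Since $F-s_0F\in2R$ for all $F\in R$, there is a non-zero bimodule homomorphism $R^\lambda\to M_0$ with $1\mapsto\xi$. But $\operatorname{Hom}_{\mathfrak S}(\mathbb 1_\lambda,B_0)=0$ by parity. ∎

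### 5.4. Identification of the Grothendieck rings

*Proof of (3).* We use Williamson's classification and categorification theorems [Wil], in the extended form of [BBE, §4.5]. Up to shift, there are $|S_\lambda\backslash W/S_\mu|$ indecomposable extended singular Soergel $(R^\lambda,R^\mu)$-bimodules. The character map identifies their Grothendieck group with $1_\lambda(\mathrm S\oplus s_0\mathrm S)1_\mu$, compatibly with products. Since $\Theta$ is fully faithful, it suffices to find that many indecomposable summands of the $M_{\mathbf i}$.

A summand $X$ is the image of an admissible idempotent. Let $\chi_X(c,c')$ be the rank, over the fraction field of $R$, of its matrix on the paths from $c$ to $c'$. This is additive, and it depends only on the isomorphism class of $X$ up to shift. For $X=M_{\mathbf i}$, it counts paths.

Let $V$ be the $\mathbb Q$-vector space with basis $P$, and let $\iota$ be its involution $a\mapsto-a$. The configurations form a basis of the $W$-module $V^{\otimes l}$. The matrix counting moves of color $i$ is the Lie algebra action of the sum of matrix units
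$$b_i=E_{i^-,i^+}+E_{-i^-,-i^+}.$$
The centralizer of $\iota$ in $\operatorname{End}(V)$ is $\mathfrak g=\mathfrak{gl}_r\oplus\mathfrak{gl}_r\iota$. Its diagonal matrices and the $b_i$ with $i\ne0$ generate the first summand as a Lie algebra. The element $b_0$ is $\iota$ times a diagonal matrix unit of $\mathfrak{gl}_r$, so it generates the second summand as a module over the first.

Now $\operatorname{End}_W(V^{\otimes l})=(\mathfrak g^{\otimes l})^{S_l}$. As in the usual proof of Schur–Weyl duality, this algebra is generated by the Lie algebra action of $\mathfrak g$. Diagonal matrices act by scalars on the configurations of a given weight. Hence the $\chi_{M_{\mathbf i}}$ with outer weights $\lambda,\mu$ span all $W$-invariant functions on $W/S_\lambda\times W/S_\mu$. This space has dimension $|S_\lambda\backslash W/S_\mu|$, so at least that many indecomposable summands occur. ∎

*Proof of (4).* Let $r=1$. By (1), the morphism spaces over $\mathbb Z$ embed into those over $\mathbb Q$. The idempotents $\mathbf e_n\in\operatorname{End}(B_0^n)$ of [BBE, Th. 2.6] are products of dots and crossings, so they are defined and idempotent over $\mathbb Z$. Thus
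$$B^{(n)}=q^{-\binom n2}[B_0^n,\mathbf e_n]$$
is defined over every field. The graded dimensions of morphism spaces between tensor products of these objects do not depend on the field.

Over $\mathbb Q$, the characters of $\Theta(B^{(n)})$ for $0\le n\le l$ are distinct Kazhdan–Lusztig basis elements [BBE, Th. 5.3]. Full faithfulness and the homomorphism formula of [Wil] give
$$\dim_q\operatorname{Hom}(B^{(n)},B^{(n')})\in\delta_{n,n'}+q\mathbb N[[q]]\qquad(0\le n,n'\le l).\tag{5.4}$$
So over every field, these $l+1$ objects are indecomposable and pairwise non-isomorphic up to shift.

There are no other indecomposables. Indeed, those occurring in $B_0^h$ but in no smaller power give pairwise inequivalent primitive idempotents of $E_h$. The nil-Hecke algebra is a matrix algebra over a connected graded algebra. So by Lemma 2.4 there is at most one such object for $h\le l$, and there is none for $h>l$.

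Finally, the matrix (5.4) is invertible over $\mathbb Z[[q]]$. The decomposition of $B^{(n)}\star B^{(n')}$ is therefore determined by graded dimensions of morphism spaces. It follows that the Grothendieck ring, with its basis of indecomposables, is the same as over $\mathbb Q$. By Lemma 2.5 and the main theorem of [BBE], it is $\mathrm V(l)$ with its icanonical basis. ∎
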